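\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P_{\mathbb C}}
\newcommand{\cH}{\mathcal H}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Hyperplanes in the limit set]{The optimal bound for the number of hyperplanes in general position in the limit set of a subgroup of $PSL(n+1,\C)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma\subset PSL(n+1,\C)$ be discrete, and let $\Omega$ be its equicontinuity set, its Kulkarni region, or a maximal region of proper discontinuity. We prove that the number of hyperplanes in general position outside $\Omega$, when finite, is at most $5$ for $n=3$ and at most $n(n-2)$ for $n\geq4$. In every dimension the bound is attained by an equicontinuity set. This extends to all dimensions the bound $4$ obtained for $n=2$ by Barrera, Cano and Navarrete.
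\end{abstract}

\maketitle

\section*{Introduction}

The limit set of a classical Kleinian group is infinite as soon as it has three points. Barrera, Cano and Navarrete \cite{bcn} found the counterpart of this fact for infinite discrete subgroups of $PSL(3,\C)$. For each of the usual limit sets, the number of lines in it is $1,2,3$ or $\infty$, and the number of lines in general position is $1,2,3,4$ or $\infty$. Their theorem underlies the classification of elementary groups \cite{four,elem} and the recent results on Kobayashi hyperbolicity in \cite{flag}. The various limit sets have now been compared in every dimension \cite{cartan,levi}, but we know of no counting theorem for $n\geq3$. The purpose of this article is to prove one.

For an open set $\Omega\subset\PP^n$, let $Hy(\Omega)$ be the number of complex hyperplanes disjoint from $\Omega$, and let $HyG(\Omega)$ be the supremum of the sizes of the families of such hyperplanes in general position. Put
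\[
K_1=2,\qquad K_2=4,\qquad K_3=5,\qquad K_n=n(n-2)\quad\text{for }n\geq4 .
\]

\begin{theorem}\label{t:1}
Let $\Gamma\subset PSL(n+1,\C)$ be discrete. Let $\Omega$ be the equicontinuity set $Eq(\Gamma)$, the Kulkarni region $\Omega(\Gamma)$, or a maximal region of proper discontinuity. Then $HyG(\Omega)\leq K_n$ or $HyG(\Omega)=\infty$.
\end{theorem}

\begin{theorem}\label{t:2}
For every $n\geq1$ there is a discrete group $\Gamma\subset PSL(n+1,\C)$ with $HyG(Eq(\Gamma))=K_n$. For $n\geq4$ it can be taken to be a free group of real matrices.
\end{theorem}

So no constant in Theorem \ref{t:1} can be lowered. We do not claim that $K_n$ is also attained by each of the other two kinds of region.

The values $K_1$ and $K_2$, together with Green's theorem on the complement of $2n+1$ hyperplanes \cite{green}, suggest the bound $2n$. That guess is not optimal for $n=3$ and is false for all $n\geq5$. It does hold for nowhere dense limit sets.

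\begin{theorem}\label{t:3}
Let $\Gamma$ and $\Omega$ be as in Theorem \ref{t:1}, with $n+1\leq HyG(\Omega)<\infty$.
\begin{enumerate}
\item Either $Hy(\Omega)=n+1$ or $Hy(\Omega)=\infty$.
\item If $\PP^n\setminus\Omega$ has empty interior, then $HyG(\Omega)\leq2n$.
\end{enumerate}
\end{theorem}

From \cite{bcn} we take the idea that the hyperplanes pass through finitely many \emph{vertices}, preserved by a subgroup of finite index. In the plane, the vertices are counted by using that few points determine a projective map. This is no longer available in $\PP^3$, where arbitrarily many skew lines can have a noncompact stabilizer. We show instead, using the pseudo-projective limits of Cano and Seade \cite{cs}, that the vertices are linearly independent. The exact constant then comes from a rigidity property of affine groups of $\C^2$ that contain a contraction.

The extremal groups for $n\geq5$ are built from the infinitesimal strip deformations that Danciger, Gu\'eritaud and Kassel \cite{dgk2} used for Margulis spacetimes. Here the weights of the strips are twisted by characters, much as for the affine laminations of \cite{ho}.

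Section \ref{s:prel} fixes notation. Theorem \ref{t:1} is proved in Section \ref{s:count} and Theorem \ref{t:3} in Section \ref{s:limit}. The examples of Section \ref{s:ex} prove Theorem \ref{t:2}.

\section{Preliminaries and Notations}\label{s:prel}

\subsection{Projective Geometry}
Let $V=\C^{n+1}$. We identify an open set $\Omega\subset\PP^n$ with its preimage in $V\setminus\{0\}$, and we put
\[
\cH(\Omega)=\{0\}\cup\{\xi\in V^*:\xi\text{ has no zero on }\Omega\}.
\]
This is a closed cone. A family of linear forms, or of the corresponding hyperplanes, is \emph{in general position} if any $n+1$ or fewer of the forms are linearly independent.

Finite unions of linear subspaces of $V^*$ are stable under intersection and satisfy the descending chain condition. Hence there is a smallest one containing $\cH(\Omega)$. Write it as an irredundant union $V_1\cup\dots\cup V_r$, and call the $V_j$ the \emph{components} of $\cH(\Omega)$. By minimality, $\cH(\Omega)\cap V_j$ lies in no finite union of proper subspaces of $V_j$. In particular it spans $V_j$. A projective map preserving $\Omega$ permutes the components.

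\begin{lemma}\label{l:comp}
If $HyG(\Omega)<\infty$, the components of $\cH(\Omega)$ are proper subspaces. If there are exactly $k$ components, all of dimension $n$, then $HyG(\Omega)=kn$.
\end{lemma}

\begin{proof}
Given a maximal finite family in general position, every element of $\cH(\Omega)$ lies in the span of at most $n$ of its members. This proves the first assertion.

For the second, each $V_j$ contains at most $n$ members of a family in general position. Conversely, choose $n$ forms from each $\cH(\Omega)\cap V_j$, one at a time. Take each new form outside the other components and outside the span of any $n$ or fewer earlier forms. This is possible because such a span cannot contain $V_j$ while fewer than $n$ forms have been chosen in $V_j$.
\end{proof}

\subsection{Discontinuous Actions on $\PP^n$}
Let $\Gamma\subset PSL(n+1,\C)$ be discrete. The set $Eq(\Gamma)$ is the largest open set on which $\Gamma$ is a normal family. Kulkarni's region \cite{kul} is $\Omega(\Gamma)=\PP^n\setminus(L_0\cup L_1\cup L_2)$. Here $L_0$, $L_1$, $L_2$ are the closures of, respectively, the set of points with infinite stabilizer, the set of cluster points of orbits of points outside $L_0$, and the set of cluster points of orbits of compact sets disjoint from $L_0\cup L_1$. A \emph{region of proper discontinuity} is a nonempty invariant open set on which the action is properly discontinuous.

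Let $Lim(\Gamma)$ be the set of nonzero endomorphisms of $V$ of the form $\lim c_mg_m$, where $c_m\in\C^*$ and the $g_m$ are lifts of distinct elements of $\Gamma$. It is closed in $\operatorname{End}(V)\setminus\{0\}$.

\begin{theorem}[See \cite{cs}, {\cite[Proposition 9.1]{levi}} and {\cite[Theorem C]{cartan}}]\label{t:eq}
A vector $x\neq0$ belongs to $Eq(\Gamma)$ if and only if $\tau x\neq0$ for all $\tau\in Lim(\Gamma)$. The action on $Eq(\Gamma)$ is properly discontinuous, and $Eq(\Gamma)\subset\Omega(\Gamma)$.
\end{theorem}

Passing to a subgroup of finite index does not change $Eq(\Gamma)$. For $n=2$, part (2) of the next lemma is in \cite{bcn1}.

\begin{lemma}\label{l:montel}
Let $\Omega$ be open and $\Gamma$-invariant.
\begin{enumerate}
\item If $\xi\in\cH(\Omega)$ and $\tau\in Lim(\Gamma)$, then $\xi\tau\in\cH(\Omega)$.
\item If $HyG(\Omega)\geq n+1$, then $\Omega\subset Eq(\Gamma)$. If moreover $\Omega$ is as in Theorem \ref{t:1}, then $\Omega=Eq(\Gamma)$.
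\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $\cH(\Omega)$ is a closed invariant cone. In (2) this cone spans $V^*$, so for each $\tau$ it contains some $\xi$ with $\xi\tau\neq0$. By (1), $\ker\tau$ misses $\Omega$. Now apply Theorem \ref{t:eq}.
\end{proof}

\section{Counting Hyperplanes}\label{s:count}

\subsection{Affine Groups with a Contraction}\label{s:aff}
We write $L(g)$ for the linear part of an affine automorphism $g$, and call $g$ a \emph{contraction} if $L(g)^m\to0$. In this subsection $\A$ is a complex affine space, $G\subset\operatorname{Aff}(\A)$ is a group with connected Zariski closure, and $E\subset\A$ is a nonempty closed invariant set. We assume:
\begin{enumerate}
\item[(a)] $G$ contains a contraction;
\item[(b)] no proper complex affine subspace of $\A$ is $G$-invariant;
\item[(c)] $E$ contains no real affine plane.
\end{enumerate}

The closure $\overline G$ of $G$ in the usual topology preserves $E$, and $E$ contains the fixed point of every contraction in $G$. By connectedness, finitely many Zariski open conditions that can be met separately in $G$ can be met simultaneously.

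A closed additive subgroup that is mapped onto itself by a linear contraction is a real subspace, since its quotient by the identity component is both discrete and contracted. In particular, the translations in $\overline G$ form an $L(G)$-invariant real subspace. By (c), its dimension is at most one.

\begin{lemma}\label{l:dim1}
If $\dim\A=1$, then $G$ preserves a real affine line.
\end{lemma}

\begin{proof}
By (a) and (b), $G$ is not abelian, so the translations in $\overline G$ form a real line $P$. The induced group of maps of $\A/P$ is abelian. It therefore fixes the unique fixed point of a contraction.
\end{proof}

\begin{lemma}\label{l:self}
Let $T\subset\C$ be closed, with $0\in T$ and $qT=T$ for some $0<|q|<1$. Put
\[
\Theta(T)=\{c\in\C^*:cT\subset T\},\qquad \Sigma(T)=\{s\in\C:s+T\subset T\}.
\]
Then $\Theta(T)$ is a group, and $\Sigma(T)\subset T$ is a closed convex cone invariant under $\Theta(T)$. If $s+cT\subset T$ with $c\neq0$, then $s\in\Sigma(T)$.
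\end{lemma}

\begin{proof}
The image of $\Theta(T)$ in the compact group $\C^*/q^{\Z}$ is a closed subsemigroup, hence a group. So $\Theta(T)$ is a group, and it preserves the closed additive semigroup $\Sigma(T)$. Every positive number is a limit of numbers $lq^m$ with $l,m\in\mathbb N$, so $\Sigma(T)$ is a convex cone. Finally, if $s+cT\subset T$, then $ct=\lim q^m(s+cq^{-m}t)\in T$ for all $t\in T$. Hence $cT=T$ and $s\in\Sigma(T)$.
\end{proof}

\begin{lemma}\label{l:red}
If $\dim\A=2$, then $L(G)$ has an invariant complex line.
\end{lemma}

\begin{proof}
Suppose not. By connectedness, no subgroup of finite index in $L(G)$ preserves a nonempty finite set of lines.

\emph{Step 1: a contraction with eigenvalues of distinct moduli.}
Let $g$ be a contraction, and place the origin at its fixed point. Suppose that the image of $L(G)$ in $PSL(2,\C)$ has no loxodromic element. Having no fixed point on the sphere, it is then conjugate into $PSU(2)$; see \cite[\S\S4.3, 5.1]{beardon}. For $h\in G$, a subsequence of $g^mhg^{-m}$ converges to $L(h)$, so $\overline G$ contains the translation by $h(0)$. By (b), the translations in $\overline G$ form an invariant real line, which is impossible.

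So some $h\in G$ has loxodromic image. If the image of $g$ is elliptic or trivial, then $g^mh$ is a contraction with loxodromic image for suitable large $m$. If the image of $g$ is parabolic, the same holds for $g^mh'$, where $h'$ moves the parabolic fixed point, since the normalized trace tends to infinity. After changing $g$ and the coordinates, we may therefore assume
\[
g(x,y)=(qx,ry),\qquad 0<|r|<|q|<1 .
\]
Write the elements of $G$ as
\[
h(x,y)=(h_{11}x+h_{12}y+h_1,\ h_{21}x+h_{22}y+h_2),
\]
and fix $f\in G$ with $f_{12}\neq0$.

\emph{Step 2: the group is real.}
Let $T=\{t:(t,0)\in E\}$. It satisfies the hypotheses of Lemma \ref{l:self}. Suppose that $\zeta_j\in E$, $m_j\to\infty$ and $\varepsilon_j/q^{m_j}\to1$. Then
\begin{equation}\label{e:p1}
\varepsilon_j\zeta_j\to(x,y)\quad\Longrightarrow\quad x\in T,
\end{equation}
because $g^{m_j}\zeta_j\to(x,0)$.

Taking $\zeta_j=h(q^{-j}t,0)$ and $\varepsilon_j=q^j$ gives $h_{11}T\subset T$ for all $h\in G$. Next choose $l_j,m_j\to\infty$ with $r^{l_j}/q^{m_j}\to1$. For $(x,y)\in E$, take $\zeta_j=fg^{-l_j}(x,y)$ and $\varepsilon_j=r^{l_j}$. Then \eqref{e:p1} gives $f_{12}y\in T$. Applied to the points $h(t,0)$, this says that $f_{12}(h_2+h_{21}T)\subset T$. By Lemma \ref{l:self},
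\begin{equation}\label{e:sig}
f_{12}h_2\in\Sigma(T)\qquad\text{whenever }h_{21}\neq0 .
\end{equation}
By (b) and irreducibility, some $h$ has $h_2h_{21}\neq0$, so $\Sigma(T)\neq\{0\}$. By (c), $\Sigma(T)\neq\C$. Such a convex cone is preserved only by real scalars, and by a negative scalar only if it is a line. Hence $h_{11}\in\R$ for all $h\in G$.

The forms $x\circ L(h)$ span $(\C^2)^*$, and they are real on the orbit $L(G)(1,0)$, which spans $\C^2$. So the real span of this orbit is an invariant real form of $\C^2$. As $q$ is real, so is $r$, and after rescaling $y$ this real form is $\R^2$. Thus every $L(h)$ is real. Moreover,
\begin{equation}\label{e:neg}
\text{some }h\in G\text{ satisfies }\det L(h)>0>h_{11}.
\end{equation}
Otherwise the orbit of $(1,0)$ under the elements of positive determinant would generate a closed convex cone inside $\{x\geq0\}$, and its boundary would give an invariant set of one or two lines. (This link between positivity and invariant cones is familiar from \cite{benoist}.) It follows that $\Sigma(T)=\sigma\R$ for some $\sigma\in\C^*$.

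Let $h\in G$. For all $h'\in G$ in a nonempty Zariski open set, \eqref{e:sig} applies to both $h'$ and $h'h$. Then
\[
h'_{21}h_1+h'_{22}h_2=(h'h)_2-h'_2\in\sigma\R .
\]
Two such $h'$ can be chosen with independent second rows, so $h(0)\in\sigma\R^2$. After dividing both coordinates by $\sigma$, we have $G\subset\operatorname{Aff}(\R^2)$ and $\R\times\{0\}\subset E$.

\emph{Step 3: $E$ contains $\R^2$.}
Let $Y=\{y\in\R:\R\times\{y\}\subset E\}$. This set is closed, contains $0$, and satisfies $rY=Y$. Suppose that $D_j\subset E\cap\R^2$ are real lines, $l_j\to\infty$, and $\varepsilon_j\in\R$ satisfy $\varepsilon_j/r^{l_j}\to1$. If $\varepsilon_jD_j$ converges to a nonvertical line through $(0,y)$, then $g^{l_j}D_j\to\R\times\{y\}$, so $y\in Y$. We use this twice, for an arbitrary $y\in Y$.

First take $h$ as in \eqref{e:neg}, $D_j=h(\R\times\{r^{-j}y\})$ and $\varepsilon_j=r^j$. We get $y\det L(h)/h_{11}\in Y$. So $\Theta(Y)$ contains a negative number.

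Next take $h$ with $h_{21}\neq0$ and $(h^{-1})_2\neq0$. The line $h(\R\times\{y\})$ crosses the $x$-axis transversally at $x=s+cy$, where $s$ and $c$ are nonzero and independent of $y$. With $l_j,m_j$ as in Step 2, put $D_j=fg^{-m_j}h(\R\times\{y\})$ and $\varepsilon_j=q^{m_j}$. Then $\varepsilon_jD_j$ converges to the image under $L(f)$ of the line $\{x=s+cy\}$. Consequently
\[
-\frac{\det L(f)}{f_{12}}\,(s+cy)\in Y .
\]
By Lemma \ref{l:self}, $\Sigma(Y)\neq\{0\}$. Being invariant under a negative scalar, $\Sigma(Y)$ is all of $\R$. So $\R^2\subset E$, contrary to (c).
\end{proof}

\begin{proposition}\label{p:dim2}
If $\dim\A=2$, then $L(G)$ has exactly one invariant line. The character $\alpha$ of $G$ on this line and the character $\beta$ on the quotient satisfy $|\alpha|=|\beta|^2$.
\end{proposition}

\begin{proof}
Place the origin at the fixed point of a contraction $g$. By Lemma \ref{l:red}, we can write the elements of $\overline G$ as
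\[
(x,y)\mapsto(\beta x+t,\ \alpha y+cx+w).
\]
Let $N\subset\overline G$ be the normal subgroup on which $\alpha=\beta=1$. It contains all commutators. By (a) and (b), the action on the coordinate $x$ is not abelian, so $t$ is not identically zero on $N$. Let $Z\subset\C$ be the set of $w$ such that the translation by $(0,w)$ lies in $\overline G$. It is a real subspace invariant under $\alpha(G)$.

Let $S\subset\C^2$ be the real span of the pairs $(t,c)$ coming from $N$. The commutator of two elements of $N$ is the translation by $(0,ct'-c't)$. So the real bilinear map
\[
S\times S\to\C/Z,\qquad ((t,c),(t',c'))\mapsto ct',
\]
is symmetric. It vanishes when $t'=0$, hence also when $t=0$. It therefore descends to a bilinear map $B(t,t')$ on the projection of $S$ to the first coordinate. Conjugation by an element of $G$ acts on $S$ by $(t,c)\mapsto(\beta t,\alpha c/\beta)$, so
\[
B(\beta t,\beta t')=\alpha B(t,t').
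\]
If $B\neq0$, taking norms gives $|\alpha|=|\beta|^2$. In this case $L(N)$ also contains a nontrivial unipotent, so the invariant line is unique.

Suppose that $B=0$. For $u,u'\in N$ we have $uu'(0)=u(0)+u'(0)+(0,ct')$, with $ct'\in Z$. Hence the orbit $N(0)\subset E$ is an additive group containing $\{0\}\times Z$. It is mapped onto itself by $g$, so its closure $P$ is a real subspace. By (c), $P$ is a real line, and it is not contained in $\{x=0\}$. Thus $Z=0$, which forces $c=0$ on $N$. So $N$ is a normal subgroup of translations spanning $P$, and $G$ acts on $\A/\C P$ through an abelian group. This group contains a contraction, so it has a fixed point, contrary to (b).
\end{proof}

\subsection{Vertices}\label{s:vert}
In this subsection $\Gamma$ and $\Omega$ are as in Theorem \ref{t:1}, and $n+1\leq HyG(\Omega)<\infty$. Then $\Omega$ is nonempty, $\cH=\cH(\Omega)$ spans $V^*$, and $\Omega=Eq(\Gamma)$ by Lemma \ref{l:montel}. In the preimage of $\Gamma$ in $SL(V)$, choose a subgroup $G$ of finite index with connected Zariski closure. It preserves each component of $\cH$. We write $Lim$ for the set of limits associated with the image of $G$ in $\Gamma$. Its elements preserve every $G$-invariant subspace.

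\begin{definition}
A \emph{flat} is a $G$-invariant subspace of $V$ which is the common kernel of a subset of $\cH$. A \emph{vertex} is a minimal nonzero flat.
\end{definition}

An intersection of flats is a flat, so distinct vertices meet only in $0$. By Lemma \ref{l:comp}, the annihilator of a component of $\cH$ is a nonzero flat. Hence \emph{every element of $\cH$ vanishes on some vertex}.

\begin{lemma}\label{l:key}
Let $W$ be a vertex, and let $x\in\Omega$ and $w\in W$ satisfy $x+w\notin\Omega$. Then there is $\tau\in Lim$ with
\[
\tau(x+w)=0,\qquad \tau w\neq0,\qquad \tau V\subset W,
\]
which vanishes on every other vertex. Moreover, the sum of all the vertices is direct.
\end{lemma}

\begin{proof}
Theorem \ref{t:eq} gives $\tau$ with $\tau(x+w)=0$, and $\tau w=-\tau x\neq0$. In particular $\tau x\in W$. Let $\xi\in\cH$ vanish on $W$. Then $\xi\tau$ belongs to $\cH$ and vanishes at $x\in\Omega$, so $\xi\tau=0$. As $W$ is a flat, this means that $\tau V\subset W$. For any other vertex $W'$ we get $\tau W'\subset W\cap W'=0$.

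Given $0\neq w\in W$, choose $\xi\in\cH$ with $\xi(w)=1$ and any $x\in\Omega$. Then $x-\xi(x)w\notin\Omega$. So some $\tau$ kills all the other vertices but not $w$. This proves that the sum is direct.
\end{proof}

Now let $\C p$ be a one-dimensional vertex, with $gp=\chi_p(g)p$ for $g\in G$. The group acts affinely on $\{\zeta\in V^*:\zeta(p)=1\}$ by $g*\zeta=\chi_p(g)\,\zeta g^{-1}$. Put
\[
E_p=\{\eta\in V^*:\eta(p)=1\text{ and the map }x\mapsto\eta(x)p\text{ belongs to }Lim\}.
\]
This is a closed invariant subset of $\cH$, and it is nonempty by Lemma \ref{l:key}. Let $\A_p$ be its complex affine hull and $M_p$ the direction space of $\A_p$. Since the elements of $Lim$ preserve each vertex, the forms in $\A_p$ vanish on all the other vertices. The forms in $M_p$ vanish on all vertices.

\begin{lemma}\label{l:point}
Let $\C p$ and $\C p'$ be distinct one-dimensional vertices, whenever they occur below.
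\begin{enumerate}
\item If $\dim M_p\leq1$, then every $\xi\in\cH$ with $\xi(p)=1$ lies in $\A_p$.
\item If $\dim M_p=2$, then $M_p\neq M_{p'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta\in E_p$. Evaluating at $p$ to normalize the scalars, we find $g_m\in G$ such that
\begin{equation}\label{e:attr}
\chi_p(g_m)\,g_m^{-1}x\to\eta(x)p\qquad\text{for all }x\in V .
\end{equation}
So $g_m*\zeta\to\eta$ for all $\zeta\in\A_p$. Thus $g_m$ is a contraction for large $m$, and $E_p$ lies in every nonempty closed invariant subset of $\A_p$. This gives (a) and (b) of \S\ref{s:aff}. If $E_p$ contained a real plane $\eta+\R\varphi+\R\psi$, we could choose $x\in\Omega$ with $\varphi(x),\psi(x)$ independent over $\R$. Some element of $E_p$ would then vanish at $x$. So (c) holds as well.

(1) For $x\in\Omega$, Lemma \ref{l:key} applied to $x-\xi(x)p$ gives an element of $E_p$ that agrees with $\xi$ at $x$. If $E_p$ is a point, we are done. Otherwise $E_p\subset\eta+\R\varphi$ for some $0\neq\varphi\in M_p$, by Lemma \ref{l:dim1}. The meromorphic function $(\xi-\eta)/\varphi$ is then real on an open set, hence constant.

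(2) The linear part of $g$ on $M_p$ is $\chi_p(g)$ times the map $\varphi\mapsto\varphi g^{-1}$. By Proposition \ref{p:dim2}, the latter representation has a unique invariant line, and its characters $\alpha_0$, $\beta_0$ on the line and on the quotient satisfy $|\chi_p|=|\alpha_0|/|\beta_0|^2$. So $M_p=M_{p'}$ would imply $|\chi_p|=|\chi_{p'}|$. But \eqref{e:attr} with $x=p'$ shows that $\chi_p(g_m)/\chi_{p'}(g_m)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}]
We may assume $n+1\leq HyG(\Omega)<\infty$. Choose vertices $W_1,\dots,W_k$, with $k$ minimal, such that every element of $\cH$ vanishes on one of them. A proper subspace of $V^*$ of dimension $d$ contains at most $d$ forms in general position. Therefore
\begin{equation}\label{e:count}
HyG(\Omega)\leq\sum_{i=1}^k(n+1-\dim W_i)\leq kn .
\end{equation}

We claim that $k\leq\max(2,n-2)$. Suppose that $k\geq3$ and $k\geq n-1$. By minimality, for each $i$ some form in $\cH$ vanishes on $W_i$ and on no other $W_j$. As $k\geq3$, for each $j$ some form in $\cH$ is then nonzero both on $W_j$ and on another vertex. By Lemma \ref{l:point}(1), $\dim M_p\geq2$ whenever $\C p$ is one of the $W_j$.

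Let $M\subset V^*$ be the annihilator of $W_1\oplus\dots\oplus W_k$. Then
\[
\dim M+\sum_{i=1}^k(\dim W_i-1)=n+1-k\leq2 .
\]
Since $k\geq3$, some $W_j$ is a line $\C p$, and $M_p\subset M$ gives $\dim M=2$. Hence every $W_i$ is a line $\C p_i$, with $M_{p_i}=M$. This contradicts Lemma \ref{l:point}(2) and proves the claim. With \eqref{e:count}, it proves the theorem for $n\neq3$.

Let $n=3$, and suppose that $\cH$ contains six forms in general position. By \eqref{e:count}, $k=2$ and $W_i=\C p_i$. Three of the forms vanish at $p_2$ and not at $p_1$, and the other three vanish at $p_1$ and not at $p_2$. Each triple is independent, so Lemma \ref{l:point}(1) gives $\dim M_{p_i}\geq2$. Thus both $M_{p_i}$ equal the two-dimensional annihilator of $W_1\oplus W_2$. This again contradicts Lemma \ref{l:point}(2).
\end{proof}

\section{The Limit Set}\label{s:limit}

\begin{proof}[Proof of Theorem \ref{t:3}]
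We keep the notation of \S\ref{s:vert}.

(1) If $Hy(\Omega)$ is finite, then $G$ preserves each hyperplane disjoint from $\Omega$. So the common kernel of any $n$ independent forms in $\cH$ is a vertex. A basis of $V^*$ contained in $\cH$ yields $n+1$ independent vertices in this way, and by Lemma \ref{l:key} there are no others. Every nonzero $\xi\in\cH$ is part of such a basis, so it vanishes on $n$ of these vertices. Hence $Hy(\Omega)=n+1$.

(2) Suppose that $HyG(\Omega)>2n$. Then $k\geq3$ in \eqref{e:count}, so there are $\xi\in\cH$, $w_1\in W_1$ and $w_2\in W_2$ with $\xi(w_1)=\xi(w_2)=1$. Consider the surjective linear map
\[
\Phi:V\times\C\to V,\qquad \Phi(x,s)=x-(\xi(x)+s)w_1 .
\]
Let $x+sw_2\in\Omega$. The vector $\Phi(x,s)+sw_2$ lies in $\ker\xi$ and differs from $x+sw_2$ by an element of $W_1$. By Lemma \ref{l:key}, it is killed by some $\tau\in Lim$ that also kills $w_2$. Hence $\Phi(x,s)\notin\Omega$. As $\Phi$ is an open map, the complement of $\Omega$ has interior points.
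\end{proof}

\section{Examples}\label{s:ex}

The examples in \S\S\ref{s:big}--\ref{s:small} together prove Theorem \ref{t:2}. Throughout, $\cH=\cH(Eq(\Gamma))$.

\subsection{Extensions of a Schottky Group}\label{s:setup}
Let $n\geq4$ and $k=n-2$. Let $U=\R^3$ with the form $\langle x,y\rangle=x_1y_1+x_2y_2-x_3y_3$. The hyperbolic plane $\HH^2\subset U$ consists of the points
\[
(\sinh r,\ \cosh r\sinh h,\ \cosh r\cosh h),\qquad r,h\in\R,
\]
and we put $o=(0,0,1)$. The isometry $h\mapsto h+2\rho$ fixes $\ell=(-1,0,0)$ and multiplies $\nu=(0,1,1)$ by $\lambda=e^{2\rho}$. Conjugate it by the rotations about $o$ through the multiples of $\pi/(k+1)$. We obtain $2k+2$ isometries $s\in\{a_0^{\pm1},\dots,a_k^{\pm1}\}$, each with its rotated data $h_s,\ell_s,\nu_s$.

The vectors $\nu_s,\ell_s,\nu_{s^{-1}}$ form an eigenbasis of $s$, with eigenvalues $\lambda,1,\lambda^{-1}$. We have $h_{s^{-1}}=-h_s$, $\ell_{s^{-1}}=-\ell_s$ and $\nu_s+\nu_{s^{-1}}=2o$. Also
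\begin{equation}\label{e:id}
\ell_s-\ell_t\in\R\,(\nu_s-\nu_{t^{-1}})\qquad\text{if }s\neq t^{-1}.
\end{equation}
Indeed, $\nu_s=(e_s,1)$ and $\ell_s=(Je_s,0)$, where $e_s\in\R^2$ is a unit vector and $J$ is the quarter turn, and $e_s-e_t$ is orthogonal to $e_s+e_t$.

Fix $\rho>1$ so large that the half-planes $\{h_s\geq\rho-1\}$ have disjoint closures in the closed disc. Then $a_0,\dots,a_k$ freely generate a Schottky group $F$, with fundamental domain $\bigcap_s\{h_s\leq\rho\}$.

Choose $0<\mu<\lambda^{-1}$ and real numbers $t_1,\dots,t_k$ with sum $0$ and $|t_j|<\log\lambda$. Choose them so that $\log\lambda,\log\mu,t_1,\dots,t_{k-1}$ are independent over $\mathbb Q$. Define characters $\chi_1,\dots,\chi_k:F\to\R_{>0}$ by
\[
\chi_j(a_0)=e^{t_j},\qquad \chi_j(a_j)=\mu^{1-k},\qquad \chi_j(a_i)=\mu\quad(i\neq0,j).
\]
Their product is $1$. By Kronecker's theorem, the image of $(\chi_1,\dots,\chi_k)$ is dense in $\{c\in\R_{>0}^k:\prod c_j=1\}$.

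Let $V_\R^*=U\oplus\R z_1\oplus\dots\oplus\R z_k$. Suppose we are given vectors $\delta_s\in U$ with $\delta_{s^{-1}}=-s^{-1}\delta_s$. Extend the action of $F$ from $U$ to $V_\R^*$ by
\[
sz_j=\chi_j(s)^{-1}z_j+\chi_j(s)^{-1/2}\delta_s .
\]
These matrices have determinant $1$, and the action on $U$ is faithful and discrete. So the dual action defines a discrete free subgroup $\Gamma\subset PSL(n+1,\C)$.

The affine action $v*\zeta=\chi_j(v)\,v\zeta$ on $z_j+U$ preserves the closed set $E_j=\cH\cap(z_j+U)$. This set is nonempty. Indeed, $a_j^{-1}$ has the simple dominant eigenvalue $\mu^{1-k}$ on $V_\R^*$, with an eigenvector $\zeta\in z_j+U$, and so $\ker\zeta$ is the kernel of an element of $Lim(\Gamma)$. For $i\neq0,j$, the element $a_i$ acts on $z_j+U$ as a contraction, because $\mu\lambda<1$. Therefore
\begin{equation}\label{e:seed}
\text{the fixed point of $a_i$ in $z_j+U$ belongs to }E_j\qquad(i\neq0,j).
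\end{equation}

\begin{lemma}\label{l:real}
For real vectors $u_1,u_2$, the point $u_1+iu_2$ lies in $Eq(\Gamma)$ if and only if no real $\tau\in Lim(\Gamma)$ vanishes on $\Span(u_1,u_2)$. If $Eq(\Gamma)\neq\emptyset$, then every $\xi\in\cH$ is a multiple of a real form.
\end{lemma}

\begin{proof}
Each element of $Lim(\Gamma)$ is a multiple of a real matrix, which gives the first assertion. If $\xi$ is not a multiple of a real form, choose $u_1+iu_2\in Eq(\Gamma)$ with $\xi(u_1),\xi(u_2)$ independent over $\R$. The real and imaginary parts of $\xi(u_2)u_1-\xi(u_1)u_2$ span the same plane as $u_1,u_2$. So this zero of $\xi$ lies in $Eq(\Gamma)$.
\end{proof}

For $1\leq i\leq k$, let $V_i\subset V^*$ be the complex span of $U$ and the $z_j$ with $j\neq i$. It has dimension $n$. In the next two subsections we choose $\delta_s$ so that the components of $\cH$ are exactly $V_1,\dots,V_k$. Lemma \ref{l:comp} then gives $HyG(Eq(\Gamma))=n(n-2)$.

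\subsection{A Group with $n(n-2)$ Hyperplanes in General Position, $n\geq5$}\label{s:big}
Here $k\geq3$, and we take $\delta_s=\ell_s$. If $\chi_j(s)=c\neq1$, then $s$ fixes the point $z_j+\kappa(c)\ell_s$ of $z_j+U$, where $\kappa(c)=\sqrt c/(1-c)$.

\begin{proposition}\label{p:many}
Each $V_i$ is contained in a component of $\cH$.
\end{proposition}

\begin{proof}
Put $a=a_i$ and $\eta_j=z_j+\kappa(\mu)\ell_a$ for $j\neq i$. We first show that
\begin{equation}\label{e:half}
\eta_j+t\ell_a+t'\nu_a\in\cH\qquad\text{for all }t\geq0,\ t'\in\R .
\end{equation}
Fix $j$ and write $\eta=\eta_j$. By \eqref{e:seed}, $\eta\in E_j$. Let $b\in\{a_0,a_0^{-1}\}$, $\beta=\chi_j(b)$ and $\eta'=z_j+\kappa(\beta)\ell_b$.

For $B\in U$ we have $\lambda^{-m}s^mB\to\pi_s(B)\nu_s$, where $\pi_s(B)=-\frac12\langle B,\nu_{s^{-1}}\rangle$. Since $\beta\lambda>1$ and $b^l*\eta=\eta'+\beta^lb^l(\eta-\eta')$,
\[
(\beta\lambda)^{-l}(b^l*\eta-\eta)\to\kappa(\mu)\pi_b(\ell_a)\nu_b .
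\]
Given $t>0$, rational independence allows us to let $l,m\to\infty$ with $(\mu\lambda)^m(\beta\lambda)^l\to t$. Then
\[
a^mb^l*\eta\to\eta+t\,\kappa(\mu)\pi_b(\ell_a)\pi_a(\nu_b)\,\nu_a .
\]
Here $\pi_a(\nu_b)>0$, while $\pi_b(\ell_a)$ is nonzero and changes sign when $b$ is replaced by $b^{-1}$. So the whole line $D=\eta+\R\nu_a$ lies in $E_j$.

Now choose $b$ with $\beta>1$, so that $\gamma=\kappa(\mu)-\kappa(\beta)>0$. By \eqref{e:id}, $D$ passes through a point of $\eta'+\gamma\ell_b+\R\nu_{b^{-1}}$. Hence the lines $D_l=\beta^{-l}(b^l*D-\eta)$ converge to $\gamma\ell_b+\R\nu_b$. By \eqref{e:id} again, this limit line crosses the plane $\Span(\ell_a,\nu_{a^{-1}})$ transversally at a point of $\gamma\ell_a+\R\nu_{a^{-1}}$. Let $l,m\to\infty$ with $\mu^m\beta^l\to t>0$. Following the point where $D_l$ crosses that plane, we get
\[
a^mb^l*D=\eta+\mu^m\beta^la^mD_l\ \longrightarrow\ \eta+t\gamma\ell_a+\R\nu_a .
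\]
This proves \eqref{e:half}.

As $\cH$ is a closed cone, it also contains $\nu_a$ and $\ell_a+\R\nu_a$. Let $u\in Eq(\Gamma)$. Then $\nu_a(u)\neq0$ and $\im(\ell_a(u)/\nu_a(u))\neq0$. By \eqref{e:half}, each $\im(\eta_j(u)/\nu_a(u))$ is nonzero and has the same sign as this number. Therefore
\[
c\,\nu_a+\sum_{j\neq i}c_j\eta_j\in\cH\qquad\text{for all }c\in\R,\ c_j>0 .
\]
So one component of $\cH$ contains $\nu_a$ and all the $\eta_j$. It is invariant under a power of $a_0$, hence contains three pairwise nonproportional null vectors of $U$. These span $U$, so the component contains $V_i$.
\end{proof}

It remains to show that $\cH\subset V_1\cup\dots\cup V_k$. For this we need many points of $Eq(\Gamma)$. For each edge $e=(v,vs)$ of the Cayley tree of $F$, oriented away from the identity, put
\[
h_e=h_s\circ v^{-1}-\rho,\qquad \ell_e=v\ell_s,\qquad m_{j,e}=\chi_j(v)\chi_j(s)^{1/2}.
\]
Note that $\prod_jm_{j,e}=1$. The strips $\{|h_e|\leq1\}$ are pairwise disjoint and locally finite. For $v'\in F$ we have $h_e(v'o)>1$ if $e$ lies on the path from the identity to $v'$, and $h_e(v'o)<-1$ otherwise.

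Let $\phi:\R\to[0,1]$ be continuous and nondecreasing, with $\phi(-1)=0$ and $\phi(1)=1$. The locally finite sums
\[
A_j(x)=\sum_e m_{j,e}\,\phi(h_e(x))\,\ell_e
\]
define continuous maps $A_j:\HH^2\to U$. By induction on word length,
\begin{equation}\label{e:orbit}
v*z_j=z_j+A_j(vo)\qquad(v\in F).
\end{equation}

\begin{lemma}\label{l:mono}
For $x,y\in\HH^2$,
\[
\det\bigl(A_j(y)-A_j(x),x,y\bigr)\geq\tanh(1)\,\cosh d(x,y)\sum_e m_{j,e},
\]
where the sum runs over the edges whose strips separate $x$ from $y$.
\end{lemma}

\begin{proof}
Fix $e$ and put $\Delta=h_e(y)-h_e(x)$. In the coordinates $(r,h)$ adapted to $e$,
\begin{align*}
\det(\ell_e,x,y)&=\cosh r(x)\cosh r(y)\sinh\Delta,\\
\cosh d(x,y)&\leq\cosh r(x)\cosh r(y)\,(\cosh\Delta+1).
\end{align*}
So $(\phi(h_e(y))-\phi(h_e(x)))\det(\ell_e,x,y)$ is nonnegative. If the strip separates $x$ from $y$, then $|\Delta|\geq2$, and this term is at least $\tanh(|\Delta|/2)\cosh d(x,y)$.
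\end{proof}

\begin{lemma}\label{l:plane}
Let $x\in\HH^2$ and $B_1,\dots,B_k\in U$ satisfy
\[
\det(A_j(x)-B_j,x,y)\geq0\qquad\text{for all $j$ and all }y\in Fo .
\]
Then the forms in $Q=\Span_\R(x,z_1+B_1,\dots,z_k+B_k)$ have a common zero in $Eq(\Gamma)$.
\end{lemma}

\begin{proof}
The annihilator of $Q$ is a real plane. By Lemma \ref{l:real}, it suffices to show that no real $\tau\in Lim(\Gamma)$ vanishes on it. Suppose that one does, so that $\zeta\tau\in Q$ for all $\zeta\in V_\R^*$.

The $z_j$ and the null vectors of $U$ span $V_\R^*$, so one of them, say $\zeta$, has $\zeta\tau\neq0$. There are then distinct $v_m\in F$ such that the lines $\R v_m\zeta$ converge to a line in $Q$. As $Q\cap U=\R x$ contains no null line, $\zeta=z_j$ for some $j$.

Put $y_m=v_mo$ and $C_m=A_j(y_m)-B_j$. By \eqref{e:orbit}, the lines $\R(z_j+B_j+C_m)$ converge to a line in $\Span(z_j+B_j,x)$. So either $C_m\to0$, or for large $m$ the vector $C_m$ is a multiple of a point $x_m\in\HH^2$, with $x_m\to x$. In the first case put $x_m=x$. In both cases, with $|\cdot|$ the Euclidean norm,
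\begin{equation}\label{e:zero}
\det(C_m,x_m,y_m)/|y_m|\to0 .
\end{equation}

After passing to a subsequence, one fixed strip separates $x_m$ from $y_m$ for all $m$. By Lemma \ref{l:mono},
\[
\liminf\det\bigl(A_j(y_m)-A_j(x_m),x_m,y_m\bigr)/|y_m|>0 .
\]
By the hypothesis and the continuity of $A_j$,
\[
\liminf\det\bigl(A_j(x_m)-B_j,x_m,y_m\bigr)/|y_m|\geq0 .
\]
The sum of these two inequalities contradicts \eqref{e:zero}.
\end{proof}

Taking $x=o$ and $B_j=0$, we see that $Eq(\Gamma)\neq\emptyset$ and that
\begin{equation}\label{e:z}
\cH\cap\Span(z_1,\dots,z_k)=\{0\}.
\end{equation}
The second half of the next proof adapts the use of zeros of contracting vector fields in \cite{dgk1}. We find the zero in the weak sense of a variational inequality, as in \cite{hs}.

\begin{proposition}\label{p:few}
We have $\cH\subset V_1\cup\dots\cup V_k$.
\end{proposition}

\begin{proof}
Otherwise, by Lemma \ref{l:real}, $\cH$ contains a real form $\xi=B+\sum c_jz_j$ with $B\in U$ and all $c_j\neq0$.

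\emph{Case 1: the $c_j$ take both signs.}
As $k\geq3$, there is $i$ such that the $c_j$ with $j\neq i$ still take both signs. The dominant eigenvalue of $a_i$ on $V_\R^*$ is $\mu^{-1}$. For $v\in F$ we thus have
\[
\lim_{m\to\infty}\mu^ma_i^mv\,\xi=\sum_{j\neq i}\frac{c_j}{\chi_j(v)}\bigl(z_j+\kappa(\mu)\ell_{a_i}\bigr)\in\cH .
\]
The vectors $(\chi_j(v))_{j\neq i}$ are dense in $\R_{>0}^{k-1}$. So the coefficients $c_j/\chi_j(v)$ may be replaced by any numbers $c_j'$ with the same signs. Choosing these with sum $0$ gives $\sum c'_jz_j\in\cH$, contrary to \eqref{e:z}.

\emph{Case 2: the $c_j$ have one sign}, say positive.
Put $A=\sum c_jA_j$, and let $C\subset\HH^2$ be the closed convex hull of $Fo$. We claim that some $x\in C$ satisfies
\begin{equation}\label{e:vi}
\det(A(x)-B,x,y)\geq0\qquad\text{for all }y\in C .
\end{equation}

Let $N(x)$ be the number of strips separating $x$ from $o$. At infinity, $C$ accumulates only on the limit set of $F$, which the closure of the fundamental domain avoids. So $C$ meets each translate of the fundamental domain in a compact set, and $N(x)\to\infty$ as $x\to\infty$ in $C$. Since $\prod_jm_{j,e}=1$, we have $\sum_jc_jm_{j,e}\geq\min_jc_j$ for every $e$. Lemma \ref{l:mono} and $A(o)=0$ now give constants $c,c'>0$ with
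\[
\det(A(x)-B,x,o)\leq(c'-cN(x))\cosh d(o,x).
\]
Fix $R$ such that this is negative whenever $x\in C$ and $d(o,x)\geq R$. Let $C_R$ be the part of $C$ in the closed ball of radius $R$ about $o$.

In the Klein coordinates $\hat x=(x_1/x_3,x_2/x_3)$, the set $C_R$ is compact and convex. The function $\det(A(x)-B,x,y)/y_3$ is affine in $\hat y$ and vanishes at $\hat x$. So it equals $X(\hat x)\cdot(\hat y-\hat x)$ for a continuous vector field $X$. Compose $\hat x\mapsto\hat x-X(\hat x)$ with the Euclidean nearest point projection onto $C_R$. By Brouwer's theorem this map has a fixed point $x\in C_R$, and $x$ satisfies the inequality in \eqref{e:vi} for all $y\in C_R$. Taking $y=o$ shows that $d(o,x)<R$. By convexity, the inequality then holds for all $y\in C$. This proves the claim.

Put $B_j=A_j(x)-(A(x)-B)/\sum_lc_l$. By \eqref{e:vi}, Lemma \ref{l:plane} applies. Since $\xi=\sum c_j(z_j+B_j)$, the form $\xi$ has a zero in $Eq(\Gamma)$, a contradiction.
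\end{proof}

By Propositions \ref{p:many} and \ref{p:few}, the components of $\cH$ are $V_1,\dots,V_k$. Hence $HyG(Eq(\Gamma))=n(n-2)$.

\subsection{A Group with Eight Hyperplanes in General Position in $\PP^4$}
In \S\ref{s:setup} take $k=2$ and $\delta_s=so-o$. Then $v*z_j-z_j$ is a positive combination of the vectors $v'so-v'o$, where $(v',v's)$ runs over the edges of the path from the identity to $v$. The bisector of $v'o$ and $v'so$ is a translate of a side of the fundamental domain, and the fundamental domain lies on the side of $v'o$.

Let $\mathcal C\subset V_\R$ be the open set of $u$ such that $z_1(u),z_2(u)>0$ and $u|_U$ is a positive multiple of $-\langle\cdot,x\rangle$, with $x$ interior to the fundamental domain. All the forms $vz_j$, and all null vectors of $U$ with $x_3>0$, are positive on $\mathcal C$. Given a real $\tau\in Lim(\Gamma)$, one of these forms $\zeta$ has $\zeta\tau\neq0$. Being a limit of multiples of such forms, $\zeta\tau$ does not change sign on $\mathcal C$, so it has no zero there. Thus $\mathcal C\subset Eq(\Gamma)$.

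Let $p_1,p_2\in V_\R$ be the vectors annihilated by $U$ with $z_l(p_j)=1$ for $l=j$ and $0$ otherwise. They are eigenvectors of $F$. Let $u\in\mathcal C$ and $s_1,s_2\in\C\setminus\R$. A real $\tau\in Lim(\Gamma)$ killing $u+s_1p_1+s_2p_2$ would kill its imaginary part, hence $p_1$ and $p_2$, hence $u$. So all these points lie in $Eq(\Gamma)$. A real form that is nonzero at both $p_1$ and $p_2$ vanishes at one of them. By Lemma \ref{l:real}, $\cH\subset V_1\cup V_2$.

Let $\{i,j\}=\{1,2\}$ and $a=a_i$. By \eqref{e:seed}, $\cH$ contains
\[
\eta=z_j+\sqrt\mu\,(1-\mu a)^{-1}(ao-o).
\]
The vector $\eta-z_j$ is a combination of $\nu_a$ and $\nu_{a^{-1}}$ with coefficients of opposite signs, so it is not in $\R o$. On the other hand, for $m\geq1$ the unique fixed point of $a_0^m$ in $z_j+U$ lies in $z_j+\Span(\nu_{a_0},\nu_{a_0^{-1}})$. The two planes meet in $\R o$, so $a_0^m*\eta\neq\eta$.

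A component of $\cH$ containing $\eta$ is invariant under a subgroup of finite index in $F$. By the above it meets $U\otimes\C$ nontrivially. That subgroup is nonelementary, so it acts irreducibly on $U\otimes\C$, and the component is $V_i$. Hence $HyG(Eq(\Gamma))=8$.

\subsection{Groups with Five, Four and Two Hyperplanes in General Position}\label{s:small}
Let $\varepsilon=3+2\sqrt2$, and let $t\mapsto t'$ be the Galois conjugation of $\Z[\sqrt2]$. The affine maps of $\C^3\subset\PP^3$
\[
(x,y,w)\mapsto\bigl(\varepsilon^m(x+t),\ \varepsilon^{2m}(y+2tx+t^2),\ \varepsilon^{-m}(w+t')\bigr),
\]
with $m\in\Z$ and $t\in\Z[\sqrt2]$, form a group $\Gamma$. It is discrete because the pairs $(t,t')$ form a lattice in $\R^2$. Let $f$ be the homogenizing coordinate, and put
\[
\eta_t=y+2tx+t^2f,\qquad \zeta_t=w+tf .
\]
Letting $m\to\pm\infty$ shows that $\ker\eta_t$ and $\ker\zeta_{t'}$ are kernels of elements of $Lim(\Gamma)$. As $\cH$ is a closed cone, it contains $f$ and all $\eta_t,\zeta_t$ with $t\in\R$. The complement of these planes is open and invariant, so by Lemma \ref{l:montel}
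\[
Eq(\Gamma)=\{(x,y)\in\C^2:y+2tx+t^2\neq0\text{ for all }t\in\R\}\times(\C\setminus\R).
\]
Every plane $w=c_1x+c_2y+c_3$ with $(c_1,c_2)\neq(0,0)$ meets this set. Hence $\cH\subset\Span(x,y,f)\cup\Span(w,f)$, and $HyG(Eq(\Gamma))\leq5$. The forms $\eta_0,\eta_1,\eta_2,\zeta_0,\zeta_1$ are in general position, so equality holds.

Omitting the coordinate $y$ gives one of the known groups with four lines in general position \cite{bcn,four}. The same argument shows that its equicontinuity set is $(\C\setminus\R)^2$, with $HyG=4$. For $n=1$, the group generated by $x\mapsto\varepsilon x$ has $HyG(Eq(\Gamma))=2$. This completes the proof of Theorem \ref{t:2}.

\end{document}
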